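\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\title{\bf Without Lifting the Pen\\ \normalsize A continuous erasure of the Brownian and stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraceni, Curien, Fleurat and Twigt found a c\`adl\`ag space-filling function in the Brownian tree whose range at each time is a smaller Brownian tree. We show that the jumps can be avoided, and in every stable tree: for all $\alpha\in(1,2]$, the $\alpha$-stable tree is filled by a H\"older continuous curve whose range at time $t$ is an $\alpha$-stable tree of mass $t$. The curve is built from discrete trees that grow at the position of a random walker.
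\end{abstract}

\section{Introduction}

Can one draw a random tree without lifting the pen, so that the drawing is at all times a smaller copy, in law, of the final tree? The contour exploration is continuous, but its partial ranges have the wrong law. The best-of-three erasure of the Brownian tree \cite{CCFT} has the right law, but the erased leaf relocates whenever a match changes winner, and the limit is only c\`adl\`ag. We obtain both properties at once by making the pen \emph{walk} from one growth site to the next. We begin with the algorithm.

Fix $\alpha\in(1,2]$ and put $\gamma=1-1/\alpha$. The letter $C$ denotes constants depending only on $\alpha$. A \df{tree} $\tr$ is finite, unordered, rooted at $\rho$, and has no vertex with exactly one child. Its \df{size} $|\tr|$ is its number of leaves, a lone root counting as a leaf. A vertex $v$ has parent $v^-$ and $k_v$ children. It forms with its descendants a subtree $\tr_v$ of size $n_v$. The edge $\{v^-,v\}$ is also called $v$, and $E[x,y]$ is the set of edges of the path $[x,y]$. The tree $\tr+y$ is obtained by giving $y$ two children if it is a leaf, and one more child otherwise. Laws of trees, marked or not, are understood up to isomorphism.

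Our reference law comes from \df{Marchal's algorithm} \cite{Mar}. Draw a \emph{stem} below the root and count it as an edge. Start from the lone root $M_1$. In $M_n$, give weight $\alpha-1$ to each edge and $k_v-\alpha$ to each internal vertex, for a total of $\alpha n-1$. Pick one of them proportionally to its weight, and attach a leaf labeled $n+1$ to that vertex, or to a new vertex in the middle of that edge. This gives $M_{n+1}$. The probability of a labeled tree is proportional to a product over its vertices of a function of $k_v$, so the labels are exchangeable. With the uniform measure on its leaves, $n^{-\gamma}M_n$ converges in the rooted Gromov--Hausdorff--Prokhorov sense to the $\alpha$-stable tree $(\cT,\mu)$ \cite[Theorem 5]{CH}; this fixes our normalization. For $\alpha=2$, $M_n$ is a uniform binary plane tree with the planar order forgotten, and $\cT$ is the Brownian tree of \cite{CCFT}.

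A \df{growth chain} is a finite or infinite random sequence $T_1=\{\rho\}$, $T_k=T_{k-1}+X_k$, in which each $T_k$ has the law of the unlabeled tree $M_k$. We set $T_0=T_1$ and $X_0=X_1=\rho$.

We use two descents from the root. Suppose that we are at a vertex of size $n$ whose children have sizes $n_1,\dots,n_k$, and put $Q=\sum_jn_j^2$ and $P=\frac{n^2-Q}{n(n-1)}$. In the \df{erasing descent}, draw three distinct leaves uniformly above the vertex. If the last two lie above the same child, move to it; otherwise move towards the first. This is a best-of-three match with a tie-break, and child $i$ wins with probability
\begin{equation}\label{eq:minus}
\pi_i^-=\frac{n_i}{n}\Big(1+\frac{nn_i-Q}{(n-1)(n-2)}\Big).
\end{equation}
If $n=2$, take $\pi_1^-=\pi_2^-=1/2$. Let $\nu^-_\tr$ be the law of the \emph{parent} of the leaf that is reached, with $\nu^-_\tr=\delta_\rho$ if $|\tr|=1$. In the \df{growing descent}, move to child $i$ or stop, with respective probabilities
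\begin{equation}\label{eq:plus}
\pi_i^+=\frac{\alpha n_i-1}{\alpha n-1}\Big(\frac{n_i}{n}+P\Big),\qquad \pi_0^+=\frac{k-\alpha}{\alpha n-1}\,P,
\end{equation}
and always stop at a leaf. These numbers add up to $1$, since $(\alpha Q/n-1)+\alpha(n-1)P=\alpha n-1$. Let $\nu^+_\tr$ be the law of the final vertex.

\begin{proposition}[One step]\label{prop:step}
If $Y$ has law $\nu^+_{M_n}$ given $M_n$, and $X$ has law $\nu^-_{M_{n+1}}$ given $M_{n+1}$, then $(M_n+Y,Y)$ and $(M_{n+1},X)$ have the same law.
\end{proposition}

\begin{proof}
Let $\beta_\tr(x)$ be the probability that the erasing descent ends at the leaf $x$, and let $x$ be a leaf created in $\tr+y$. At a strict ancestor of $y$ with data $(n,n_i,Q)$ in $\tr$, formula \eqref{eq:minus} applied to $(n+1,n_i+1,Q+2n_i+1)$ gives $\frac{n_i+1}{n+1}(\frac{n_i}{n}+P)$. The last step, from $y$ to $x$, has probability $P_y/(n_y+1)$, where $P_y$ is the value of $P$ at $y$ in $\tr$, or $1$ if $y$ is a leaf. Comparing with \eqref{eq:plus} and telescoping,
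\[
\nu^+_\tr(y)=(|\tr|+1)\,\frac{a(y)}{\alpha|\tr|-1}\,\beta_{\tr+y}(x),
\]
where $a(y)=\alpha-1$ if $y$ is a leaf and $a(y)=k_y-\alpha$ otherwise. Now let $x$ be the leaf labeled $n+1$ in $M_{n+1}$. By exchangeability, for any function $F$ of unlabeled marked trees,
\[
\E F(M_{n+1},X)=(n+1)\,\E\big[\beta_{M_{n+1}}(x)F(M_{n+1},x^-)\big].
\]
The erasing descent never reaches a leaf whose only sibling is internal. So only the Marchal steps producing $(M_n+y,y)$ for some $y$ contribute. They have probability $a(y)/(\alpha n-1)$, and the right side equals $\E F(M_n+Y,Y)$.
\end{proof}

Thus, after a growth step, we may move from the last site to the next by \emph{any} rule that transports $\nu^-_\tr$ to $\nu^+_\tr$. We use a killed random walk. Define resistances and a potential by
\[
r_v=\frac{n_v(n_{v^-}-n_v)}{|\tr|},\qquad w(x)=c+\sum_{v\in E[\rho,x]}r_v\big(\nu_\tr^-(\tr_v)-\nu_\tr^+(\tr_v)\big),
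\]
where $c$ is chosen so that $\min w=1$. The \df{walking chain} is the continuous-time Markov chain on pairs $(\tr,x)$, started from the lone root, with the following moves:
\begin{itemize}
\item the walker $x$ crosses each adjacent edge $v$ at rate $1/r_v$;
\item at rate $\nu^+_\tr(x)/w(x)$, the tree becomes $\tr+x$ and the walker stays at $x$.
\end{itemize}
Let $(T_k,X_k)$ be its state at the moment when the size becomes $k$.

\begin{proposition}\label{prop:walk}
The sequence $(T_k)$ is a growth chain. Given $T_k$, the expected time spent at a vertex $x$ while the size is $k$ is $w(x)$.
\end{proposition}

\begin{proof}
Write $\Delta f(x)=\sum_{x'\sim x}(f(x')-f(x))/r_{xx'}$, where $r_{xx'}$ is the resistance of the edge $\{x,x'\}$. Then $\Delta w=\nu^+-\nu^-$. Suppose that $T_k$ is distributed as $M_k$ and that $X_k$ has conditional law $\nu^-$. The expected occupation time $g$ before the next growth is the unique solution of $-\Delta g+(\nu^+/w)g=\nu^-$, so $g=w$. Hence $X_{k+1}$ has conditional law $g\,\nu^+/w=\nu^+$, and Proposition \ref{prop:step} completes the induction.
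\end{proof}

An \df{erasure} of $\cT$ is a random c\`adl\`ag function $\xi:[0,1]\to\cT$ with dense range such that, for each $t\in(0,1]$, the set $\cT_t=\overline{\xi[0,t]}$, rooted at $\xi(0)$ and equipped with $\mu_t=\xi_*\mathrm{Leb}_{[0,t]}$, has the law of $(t^\gamma\cT,t\mu)$. As in \cite{CCFT}, $\xi$ may use additional randomness, and processes of metric spaces are compared through $D(A,B)=\sup_td_{\mathrm{GH}}(A_t,B_t)$.

\begin{theorem}[A continuous erasure of the stable trees]\label{thm:main}
For every $\alpha\in(1,2]$, the $\alpha$-stable tree has an erasure $\xi$ that is a.s.\ H\"older continuous, with an exponent depending only on $\alpha$. It can be chosen with two further properties.
\begin{enumerate}
\item[(i)] For each $s\in(0,1]$, the pair $(s^{-\gamma}\cT_s,\xi(s\,\cdot))$ has the law of $(\cT,\xi)$.
\item[(ii)] There is an infinite growth chain such that, for the metric $D$,
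\begin{equation}\label{eq:cv}
\big(n^{-\gamma}\,T_{\lfloor nt\rfloor}:t\in[0,1]\big)\xrightarrow[n\to\infty]{(d)}(\cT_t)_{t\in[0,1]}.
\end{equation}
\end{enumerate}
Moreover, for the walking chain, every subsequence has a further subsequence along which \eqref{eq:cv} holds for some H\"older continuous erasure.
\end{theorem}

One tool of the proof also extends the main theorem of \cite{CCFT}, for their own chain, to all $\alpha$.

\begin{theorem}[Best-of-three for stable trees]\label{thm:bot}
For every $\alpha\in(1,2]$, the insertion chain defined after Lemma \ref{lem:ins} satisfies \eqref{eq:cv} for a c\`adl\`ag erasure of the $\alpha$-stable tree. For $\alpha=2$ it is the best-of-three chain of \cite{CCFT}.
\end{theorem}

The contour of the Brownian tree is $h$-H\"older for all $h<1/2$. No erasure is that regular.

\begin{proposition}\label{prop:rough}
Let $\xi$ be a continuous erasure of the Brownian tree. Almost surely, $\xi$ is not $h$-H\"older for any $h>2/5$.
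\end{proposition}

Two questions remain open. Our H\"older exponent is very small, and we do not know the optimal one. We also do not prove that the walking chain has a unique limit: the chain in (ii) is derived from it by a non-explicit averaging and gluing argument.

\medskip\noindent\textbf{Motivation and earlier work.}
Nested uniform binary trees go back to {\L}uczak \& Winkler \cite{LW}. Their step was made explicit in \cite{CS} and studied in \cite{CCS}, and our $\nu^\pm$ reduce to it when $\alpha=2$. Nested families of stable trees were constructed by Curien, Fleurat \& Twigt \cite{CFT}, and the large-$n$ form of \eqref{eq:minus} corresponds to their locally largest flow. Those trees grow through countably many points at once. Growth through a single point was achieved in \cite{CCFT}, in the Brownian case and with jumps. Curien \& Marzouk \cite{CM}, who note this drawback, build another local dynamics, but it stretches distances and its trees are not nested.

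Several ingredients are borrowed. The killing rate $\nu^+/w$ is a finite version of Skorokhod embedding through a Poisson equation, see \cite{DGPR}. Bounding hitting times on trees with resistances is standard, see \cite{ALW}. Compactness of pseudo-metrics is used as in \cite{LG}. For $\alpha=2$, our insertion rule is the one found in the proof of \cite[Lemma 1]{CCFT}, and the proof of Theorem \ref{thm:bot} follows that paper's approximation by spanned subtrees.

\section{Proof of Theorem \ref{thm:main}}

The walker crosses an edge with macroscopic mass on both sides only $O(1)$ times. Between two such edges it passes many small subtrees, and it cannot do so without stopping to grow them. This forbids macroscopic moves in a short time. We start with estimates valid in every tree.

\begin{lemma}[Stability]\label{lem:det}
Let $v,y$ be vertices of a tree $\tr$, and let $\tr'=\tr+y$.
\begin{enumerate}
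\item[(a)] $\nu^+_\tr(\tr_v)\geq\gamma(n_v/|\tr|)^2$, and $\nu^+_\tr$ conditioned on $\tr_v$ is $\nu^+_{\tr_v}$.
\item[(b)] $|\nu^+_\tr(\tr_v)-\nu^-_\tr(\tr_v)|\leq C/n_v$ and $|\nu^+_{\tr'}(\tr'_v)-\nu^+_\tr(\tr_v)|\leq C/n_v$.
\item[(c)] Along any path of $\tr$, $\sum_u r_u/n_u\leq2$ and $\sum_u|r_u(\tr')-r_u(\tr)|\leq6$. If $b\neq\rho$ and $x\in\tr_b$, then $\sum_{u\in E[b^-,x]}r_u\leq n_b$.
\item[(d)] $1\leq w\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound $\pi_i^+\geq\frac{(\alpha n_i-1)n_i}{(\alpha n-1)n}$ telescopes along $[\rho,v]$, and $\alpha n_v-1\geq(\alpha-1)n_v$. The second claim holds by construction.

(b) We may assume that $v$ is internal, so that $\nu^\pm_\tr(\tr_v)$ is the product of the $\pi^\pm$ along $[\rho,v]$. At one step put $s=n-n_i\geq1$ and $q=Q-n_i^2\leq s^2$, and let
\[
\phi=\frac{n_i}{n}\Big(1+\frac{nn_i-Q}{n^2}\Big)=1-\frac{2s^2+q}{n^2}+\frac{s(s^2+q)}{n^3}.
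\]
Since $|nn_i-Q|\leq ns$, we have $|\pi_i^--\phi|\leq Cs/n^2$. The same bound holds for $\pi_i^+$, because
\[
\frac{n_i}{n}-\frac{\alpha n_i-1}{\alpha n-1}=\frac{s}{n(\alpha n-1)},\qquad P-\Big(1-\frac{Q}{n^2}\Big)=\frac Pn\leq\frac{2s}{n(n-1)}.
\]
Passing to $\tr'$ increases $n$ and $s$ by at most $1$, and $q$ by at most $2s+1$. So it changes $\phi$, and hence $\pi_i^+$, by at most $Cs/n^2$. All factors lie in $[0,1]$, so the errors add up. As $s/n^2\leq1/n_i-1/n$, their sum is at most $C/n_v$.

(c) Along an ancestral path, $\sum_u(n_{u^-}-n_u)\leq|\tr|$. This gives the first and third claims. The numerator of $r_u$ increases by $n_{u^-}-n_u$ if $y\in\tr_u$. It increases by $n_u$ if $y\in\tr_{u^-}\setminus\tr_u$, which concerns at most one edge of an ancestral path. Otherwise it does not change. Thus the numerators contribute at most $2$ to the variation along such a path, and the denominator at most $1$. Any path consists of two ancestral paths.

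(d) This follows from (b) and (c).
\end{proof}

Fix an integer $n$ and parameters $\eta,\theta,\theta',\delta\in(0,1)$ with $\delta n\geq1$. An edge $v$ is \df{heavy} if $n_v\geq\eta n$ and $n_{v^-}-n_v\geq\eta n$. A heavy edge stays heavy, and has $r_v\geq\eta^2n$ while the size is at most $n$. We say that $z$ is \df{screened} from $x$ if some $a\in[x,z]$ has a child $b\notin[x,z]$ with $\theta'n\leq n_b\leq\theta n$, and $E[a,z]$ contains a heavy edge.

\begin{lemma}[No skipping]\label{lem:skip}
Start the walking chain from a tree of size $k\leq n$, with the walker at $x$. If $z$ is screened from $x$, the probability of visiting $z$ while the size is at most $\min(k+\delta n,n)$ is at most $C\eta^{-2}(\theta+\delta/\theta'^2)$.
\end{lemma}

\begin{proof}
Keep $a,b,z$ fixed. For any later tree $\tr$ and any $u\in\tr$, let
\[
f(\tr,u)=\sum_{v\in E[a,u]\cap E[a,z]}r_v\;-\sum_{v\in E[a,u],\ v\in\tr_b}r_v\,\nu^+_{\tr_b}(\tr_v).
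\]
Initially $f=0$. We have $f\geq-n_b$ everywhere by Lemma \ref{lem:det}(c), and $f(\tr,z)\geq\eta^2n$ if $|\tr|\leq n$. For such $\tr$, a direct computation and Lemma \ref{lem:det}(a) give
\[
\Delta f=\nu^+_{\tr_b}-\delta_z\leq\frac{\nu^+_\tr}{\gamma\theta'^2}.
\]
By Lemma \ref{lem:det}(b), applied in $\tr_b$, and by (c), we also have $|f(\tr+u,u)-f(\tr,u)|\leq C$. Since $w\leq C$, the generator of the walking chain applied to $f$ is at most $C\theta'^{-2}\nu^+_\tr(u)/w(u)$. Applied to $|\tr|$, it equals $\nu^+_\tr(u)/w(u)$. Hence $f-C\theta'^{-2}|\tr|$ is a supermartingale until the size exceeds $n$.

Stop when $z$ is hit or when the size exceeds $\min(k+\delta n,n)$. At most $2\delta n$ leaves have been added by then. So the probability $\varpi$ of having hit $z$ satisfies
\[
\varpi\,\eta^2n-(\theta+2\delta)n\leq 2C\theta'^{-2}\delta n.\qedhere
\]
\end{proof}

\paragraph{Geometry of Marchal's trees.}
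We now check that long paths provide screens. For $\ell\leq m$, split the edges of $M_m$ into \df{pieces}. There is one piece for everything grown out of each edge of $M_\ell$, stem included, and one for everything grown out of each edge attached later to an internal vertex of $M_\ell$. Each piece evolves by Marchal's algorithm, the upper end of its initial edge counting as a leaf. Given its size, it is therefore a Marchal tree. Heights $\hgt$ include the stem, and $H_{\ell,m}$ is the largest height of a piece. Put $p=3/\gamma$.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] $\E\,\hgt(M_m)^p\leq Cm^3$ and $\E H_{\ell,m}^p\leq Cm^3\ell^{-2}$.
\item[(b)] The probability that some vertex $v$ of $M_m$ has $n_v\leq j$ and $\hgt((M_m)_v)\geq L$ is at most $Cmj^2L^{-p}$.
\item[(c)] There is $\kappa=\kappa(\alpha)$ such that, for $\eps\in(0,1/2)$ and all large $m$, the following holds with probability at least $1-C\eps$. Every ancestral path of $M_m$ of length at least $\eps m^\gamma$ contains an edge $v$ such that $v$ and one of its siblings both have size at least $\eps^\kappa m$.
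\item[(d)] For vertices $u,v$ of $M_\ell$, the sequence $m^{-\gamma}\dist_{M_m}(u,v)$ converges a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
At step $m$, a path of length $h$ is lengthened with probability $\gamma h/(m-1/\alpha)$. So its length, divided by a constant equivalent to a multiple of $m^\gamma$, is a nonnegative martingale. This proves (d). Also, the mean of $\Gamma(h+p)/\Gamma(h)$ is multiplied by $1+3/(m-1/\alpha)$ at that step. Hence the height $h_m$ of leaf $1$ satisfies $\E h_m^p\leq Cm^3$.

(a) By the product form of the law, the subtrees hanging from the ancestral line of leaf $1$ are Marchal trees given their sizes $m_i$. By exchangeability, two other given leaves lie in the same one with probability at most $1/3$. Thus $\E\sum m_i^2\leq(m-1)(m-2)/3+m-1\leq m^2/3$, and $\E\sum m_i^3\leq m^3/3$. Set $A_m=m^{-\gamma}\|\hgt(M_m)\|_p$. Minkowski's inequality gives $A_m\leq C+3^{-1/p}\max_{j<m}A_j$, so $A_m$ is bounded.

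A piece of size $j$ grows at step $m$ with probability $x/(m-1/\alpha)$, where $x=j-1/\alpha$. The mean of $x(x+1)(x+2)$ is then multiplied by $1+3/(m-1/\alpha)$. So the size of a piece born at time $m_0$ has third moment at most $C(m/m_0)^3$. At most $2\ell$ pieces are born at time $\ell$, and at most one at each later time. Summing the $p$-th moments of their heights gives $Cm^3\ell^{-2}$.

(b) The maximal subtrees $(M_m)_v$ of size at most $j$ are Marchal trees given their sizes $m_i$, and $\sum m_i^3\leq mj^2$. Apply (a) and Markov's inequality.

(c) Take $\ell=\lceil\eps^{-p}\rceil$. By (a), $H_{\ell,m}<\eps m^\gamma/2$ with probability at least $1-C\eps$. An ancestral path of length at least $\eps m^\gamma$ then meets three consecutive pieces. The middle one comes from an edge of $M_\ell$; let $v$ be the first edge of the path in it. Both $v$ and one of its siblings have size at least $\min_{i\leq\ell}N_i$, where $N_i$ is the size of the piece grown from the edge below leaf $i$. By P\'olya's urn, $N_i/m$ converges to a $\mathrm{Beta}(\gamma,\ell-1)$ variable. For large $m$ we get $\PP(\min_iN_i<\eps^\kappa m)\leq C\ell^{1+\gamma}\eps^{\kappa\gamma}$. Take $\kappa=(1+2p)/\gamma$.
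\end{proof}

\begin{proposition}[Modulus of continuity]\label{prop:mod}
There is $K=K(\alpha)$ such that the walking chain satisfies, for all small $\eps>0$,
\[
\limsup_{n\to\infty}\PP\Big(\max_{k,k'\leq n,\ |k-k'|\leq\eps^Kn}\dist(X_k,X_{k'})>\eps n^\gamma\Big)\leq C\eps.
\]
\end{proposition}

\begin{proof}
All our parameters are powers of $\eps$:
\begin{gather*}
\delta_0=\eps^{p+1},\qquad\eps_1=\eps\delta_0,\qquad\eta=\eps_1^\kappa\delta_0,\qquad\theta=\eps\eta^8,\\
\eps_2=\eps_1\theta,\qquad\theta'=\eps_2^\kappa\delta_0,\qquad\delta=\theta\theta'^2=:\eps^K.
\end{gather*}
Let $m_0=1$ and $m_i=\min(\lceil i\delta_0n\rceil,n)$ for $i\geq1$. For large $n$, each of the following three events has probability at least $1-C\eps$.

\emph{(A) For all $i$, every vertex of $T_{m_{i+2}}$ is within distance $\eps n^\gamma/4$ of $T_{m_i}$.} Indeed, a vertex of $T_{m_{i+2}}\setminus T_{m_i}$ has size at most $3\delta_0n$. By Lemma \ref{lem:geo}(b), each of the $O(1/\delta_0)$ indices fails with probability at most $C\delta_0^2\eps^{-p}$.

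\emph{(B) For all $i\geq1$, the conclusion of Lemma \ref{lem:geo}(c) holds in $T_{m_i}$ for both $\eps_1$ and $\eps_2$.} This is a union bound.

\emph{(C) Up to size $n$, whenever the walker has just crossed a heavy edge, it does not visit within the next $\delta n$ growth steps an endpoint of a currently heavy edge that is currently screened from it.} To see this, note that $\sum_vn_v(n_{v^-}-n_v)=|\tr|(|\tr|-1)$, by counting ordered pairs of leaves. So there are at most $\eta^{-2}$ heavy edges at any time. By Proposition \ref{prop:walk}, given $T_k$, a heavy edge $v$ is crossed on average $(w(v)+w(v^-))/r_v\leq C/(\eta^2n)$ times while the size is $k$. The expected total number of heavy crossings is thus at most $C\eta^{-4}$. Apply the strong Markov property and Lemma \ref{lem:skip} after each of them, with at most $2\eta^{-2}$ targets. The probability that (C) fails is at most $C\eta^{-8}(\theta+\delta/\theta'^2)\leq C\eps$.

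Suppose that (A) and (B) hold, and that $\dist(X_k,X_{k'})>\eps n^\gamma$ with $k<k'\leq\min(k+\delta n,n)$. Choose $i$ with $m_i\leq k<m_{i+1}$, so that $k'\leq m_{i+2}$. By (A), the part of $[X_k,X_{k'}]$ lying in $T_{m_i}$ has length at least $\eps n^\gamma/2$. In particular $i\geq1$, and this part contains an ancestral path of length at least $\eps n^\gamma/4$. Cut that path into three nearly equal parts.

By (B), each outer part contains an edge that is heavy in $T_{m_i}$. Call these edges $e_1,e_2$, in their order from $X_k$ to $X_{k'}$. The middle part contains more than $1/\theta$ disjoint subpaths of length at least $\eps_2n^\gamma$. By (B) again, more than $1/\theta$ disjoint subtrees of size at least $\theta'n$ hang from it. At any later moment when the size is at most $n$, one of them has size at most $\theta n$.

On its way from $X_k$ to $X_{k'}$, the walker crosses $e_1$ towards $e_2$, and later reaches the far endpoint of $e_2$. That endpoint is screened from the walker just after the crossing of $e_1$. So (C) fails.
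\end{proof}

\paragraph{Construction of the limit process.}
Encode a growth chain by the function
\[
d_n(i/n,j/n)=n^{-\gamma}\dist(X_i,X_j),\qquad0\leq i,j\leq n,
\]
extended to $[0,1]^2$ by bilinear interpolation. For the walking chain, Proposition \ref{prop:mod} and the triangle inequality show that $(d_n)$ is tight in $C([0,1]^2)$. Every limit $d$ is a pseudo-metric and satisfies, for small $\eps$,
\begin{equation}\label{eq:holder}
\PP\Big(\sup_{|s-t|\leq\eps^K/2}d(s,t)>\eps\Big)\leq C\eps.
\end{equation}
By Borel--Cantelli along $\eps=2^{-j}$, the projection $\xi:[0,1]\to[0,1]/\{d=0\}$ is a.s.\ $(1/K)$-H\"older. The last assertion of Theorem \ref{thm:main} is then a consequence of the following.

\begin{proposition}\label{prop:id}
Suppose that, for some growth chain, $d_n\to d$ in law along a sequence of values of $n$. Then $[0,1]/\{d=0\}$ is an $\alpha$-stable tree, the projection $\xi$ is a continuous erasure of it, and \eqref{eq:cv} holds along that sequence.
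\end{proposition}

\begin{proof}
We may assume that the convergence is almost sure. Each vertex of $T_k$ is one of $X_1,\dots,X_k$ or a child of one of them. For $s\leq t$, pair $\xi(s)$ with $X_{\lfloor ns\rfloor}$ and its children in $T_{\lfloor nt\rfloor}$. This is a correspondence between $\xi[0,t]$ and $n^{-\gamma}T_{\lfloor nt\rfloor}$ whose distortion tends to $0$ uniformly in $t$. This gives \eqref{eq:cv}. It also shows that the measures $n^{-1}\sum_{j\leq nt}\delta_{X_j}$ converge to $\mu_t$.

It remains to compare these measures with the uniform measure on the leaves. The measure $\sum_{j=2}^m\delta_{X_j}=\sum_{v\text{ internal}}(k_v-1)\delta_v$ depends only on $T_m$. In $M_m$ it also equals $\sum_{i=2}^m\delta_{u_i}$, where $u_i$ is the parent of leaf $i$ at its birth. For $i>\ell$, that leaf is within distance $H_{\ell,m}$ of $u_i$. By Lemma \ref{lem:geo}(a), the Prokhorov distance in $m^{-\gamma}M_m$ between the two normalized measures tends to $0$ in probability. Hence $(\cT_t,\mu_t)$ has the required law.
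\end{proof}

\paragraph{Lengthening a growth chain.}
To remove the subsequence, we need to turn a short chain into a long one that looks the same. Arrange the edges of a growth chain $(T_j)_{j\leq n}$ in an ordered list of \df{slots}. Slot $1$ is the stem. For $j\geq2$, slot $j$ consists of the one or two edges of $T_j$ that are not in $T_{j-1}$. The \df{base} of slot $j$ is $X_j$. Each edge has weight $\alpha-1$. Each slot $j\geq2$ also owns a \df{token} at its base, of weight $2-\alpha$ if the slot has two edges and $1$ otherwise. Thus slot $1$ weighs $\alpha-1$, every other slot weighs $\alpha$, and the tokens at $v$ weigh $k_v-\alpha$ together.

An \df{insertion} picks an edge or a token proportionally to its weight and performs the corresponding Marchal step. If a token is hit, the new edge forms a new slot. If an edge is hit, its lower half stays in its slot, and its upper half forms a new slot with the new edge. The new slot is placed \emph{immediately after} the slot that was hit.

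\begin{lemma}[Insertion]\label{lem:ins}
An insertion turns a growth chain of length $n$ into one of length $n+1$.
\end{lemma}

\begin{proof}
A list of slots describes successive steps $\tr\mapsto\tr+y$ exactly when the following holds at every internal vertex $v$: the slot containing the edge below $v$ precedes the two-edge slot based at $v$, which precedes the one-edge slots based at $v$. Insertions preserve this.

Fix $2\leq j\leq n+1$. The event that one of the first $j-1$ slots is hit has probability $(\alpha(j-1)-1)/(\alpha n-1)$, independently of the chain. On this event, the first $j$ slots of the new list form the result of a Marchal step applied to $T_{j-1}$. Otherwise $j\leq n$, and they form a tree isomorphic to $T_j$. In both cases the law is that of $M_j$.
\end{proof}

Let $\mathbf H_n$ be the result of $n-1$ insertions into the chain of length $1$. The same two cases show, by induction on $n$, that the first $j$ slots of $\mathbf H_n$ are distributed as $\mathbf H_j$. These laws therefore define an infinite growth chain, the \df{insertion chain}.

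Now apply $n-N$ insertions to any growth chain $\mathbf S$ of length $N$, and call the result $\mathbf T$. The final trees of $\mathbf S$ and $\mathbf T$ can be identified with $M_N$ and $M_n$ in one run of Marchal's algorithm. Each slot of $\mathbf S$ gives rise to a \df{block} of consecutive slots of $\mathbf T$. From the definition of the pieces,
\begin{equation}\label{eq:block}
\text{all bases in block $j$ are within distance $2H_{N,n}$ of $X_j(\mathbf S)$ in $M_n$.}
\end{equation}
The block lengths form a P\'olya urn with initial weights $(\gamma,1,\dots,1)$.

\begin{lemma}\label{lem:close}
If $\mathbf S$ is the walking chain stopped at size $N$, then $\|d_n(\mathbf T)-d_N(\mathbf S)\|_\infty\to0$ in probability as $N\to\infty$, uniformly in $n\geq N$.
\end{lemma}

\begin{proof}
All limits are in probability and uniform in $n\geq N$. Let $B_j$ be the total length of the first $j$ blocks. As $n$ varies, $(B_j-1/\alpha)/(n-1/\alpha)$ is a martingale with variance at most $C/N$. Since $B_j$ increases with $j$, we get $\max_j|B_j/n-j/N|\to0$. By Lemma \ref{lem:geo}(a), $n^{-\gamma}H_{N,n}\to0$. Next,
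\[
\max_{u,v\in M_N}\big|N^{-\gamma}\dist_{M_N}(u,v)-n^{-\gamma}\dist_{M_n}(u,v)\big|\longrightarrow0.
\]
Indeed, replacing $u$ and $v$ by vertices of $M_\ell$ in the same pieces costs at most $4N^{-\gamma}H_{\ell,N}+4n^{-\gamma}H_{\ell,n}$, which is small for large $\ell$. For fixed $\ell$, Lemma \ref{lem:geo}(d) applies. These three limits, \eqref{eq:block} and the tightness of $d_N(\mathbf S)$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s\in(0,1]$, put $R_sf(u,v)=s^{-\gamma}f(su,sv)$. This is a linear operator of norm $s^{-\gamma}$ on $C([0,1]^2)$, and $R_{m/n}d_n=d_m$ for every growth chain.

\emph{A self-similar limit.} For the walking chain and real $\lambda\geq1$, define $d_\lambda=R_{\lambda/n}d_n$ for any integer $n\geq\lambda$. Then $R_sd_\lambda=d_{s\lambda}$. By tightness, $\|d_\lambda-d_{\lceil\lambda\rceil}\|_\infty\to0$ in probability. Let $\lambda_L$ be independent of the chain, with $\log\lambda_L$ uniform on $[L,2L]$. Let $\mathbb Q$ be the limit law of $d_{\lambda_L}$ along some sequence $L\to\infty$. The laws of $\lambda_L$ and $s\lambda_L$ are at total variation distance at most $|\log s|/L$, so $\mathbb Q$ is invariant under every $R_s$. It also satisfies \eqref{eq:holder}, by Proposition \ref{prop:mod}.

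\emph{A chain for each $n$.} For $L$ in this sequence and $n\geq e^{2L}+1$, stop the walking chain at size $\lceil\lambda_L\rceil$ and lengthen it to size $n$ by insertions. By Lemma \ref{lem:close}, the law of the resulting $d_n$ is close to $\mathbb Q$ for large $L$, uniformly in $n$. Letting $L$ grow slowly with $n$, we get growth chains $\mathbf T^{(n)}$ of length $n$ such that the law of $d_n(\mathbf T^{(n)})$ converges to $\mathbb Q$. Let $e_n>0$ decrease to $0$ and bound the bounded-Lipschitz distance between these two laws. By invariance of $\mathbb Q$,
\begin{equation}\label{eq:restrict}
\text{the law of $d_m(\mathbf T^{(n)})$ is within $(n/m)^\gamma e_n$ of $\mathbb Q$, for all $m\leq n$.}
\end{equation}

\emph{A single chain.} Set $n_1=2$, $K_i=2+\lfloor e_{n_i}^{-1/4}\rfloor$ and $n_{i+1}=K_in_i$. Let $\tau_0=1$ and $\tau_i=\lfloor n_iK_i^{U_i}\rfloor$, with $U_i$ independent and uniform on $[0,1)$. Given these times, build a chain as follows. From size $\tau_i$ to size $\tau_{i+1}$, follow a fresh copy of $\mathbf T^{(\tau_{i+1})}$, conditioned on its tree of size $\tau_i$ being the current tree. The marginals agree, so this is an infinite growth chain.

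Fix $\delta>0$. Since $K_i\to\infty$, the probability that $[\delta m,m]$ contains one of the $\tau_i$ tends to $0$ as $m\to\infty$. Otherwise $\tau_i<\delta m<m<\tau_{i+1}$ for some $i$, and the chain is distributed as $\mathbf T^{(\tau_{i+1})}$ between sizes $\lfloor\delta m\rfloor$ and $m$. This portion determines $d_m$ up to $2m^{-\gamma}\hgt(T_{\lfloor\delta m\rfloor})$, whose mean is at most $C\delta^\gamma$. Since $\tau_{i+1}/m\leq K_{i+1}^2$ and $\gamma\leq1/2$, the error in \eqref{eq:restrict} is at most $K_{i+1}e_{n_{i+1}}$, which tends to $0$. Letting $m\to\infty$ and then $\delta\to0$, the law of $d_m$ converges to $\mathbb Q$.

Proposition \ref{prop:id} now provides a continuous erasure satisfying (ii). It is H\"older by \eqref{eq:holder}, and (i) is the invariance of $\mathbb Q$.
\end{proof}

\section{Proofs of Theorem \ref{thm:bot} and Proposition \ref{prop:rough}}

\begin{proof}[Proof of Theorem \ref{thm:bot}]
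Build all the $\mathbf H_n$ by successive insertions, so that their final trees are the $M_n$. By Lemma \ref{lem:geo}(d), the limit of $n^{-\gamma}\dist_{M_n}$ is a pseudo-metric on the set of all vertices ever created. We work in the associated complete metric space. Put $H_\ell=\liminf_nn^{-\gamma}H_{\ell,n}$. Fatou's lemma gives $\E H_\ell^p\leq C\ell^{-2}$, so $H_\ell\to0$ a.s.

For fixed $\ell$, the blocks of $\mathbf H_n$ issued from the slots of $\mathbf H_\ell$, rescaled by $1/n$, converge a.s.\ to $\ell$ intervals of positive length partitioning $[0,1]$. Take them closed on the left. These partitions refine as $\ell$ grows. Let $\xi_\ell$ be equal to $X_j(\mathbf H_\ell)$ on the $j$-th interval. By \eqref{eq:block}, $\xi_{\ell'}$ is uniformly within $2H_\ell$ of $\xi_\ell$ for $\ell'\geq\ell$. So $\xi_\ell$ converges uniformly to a c\`adl\`ag function $\xi$.

Let $F_j=\{X_1(\mathbf H_\ell),\dots,X_j(\mathbf H_\ell)\}$, and let $t$ be in the $j$-th interval. Then $\cT_t=\overline{\xi[0,t]}$ is within Hausdorff distance $2H_\ell$ of $F_j$. For $n$ large, uniformly in $t$, slot $\max(\lfloor nt\rfloor,1)$ of $\mathbf H_n$ lies in a block $j'$ with $|j'-j|\leq1$. By \eqref{eq:block}, the tree $T_{\lfloor nt\rfloor}(\mathbf H_n)$ is within Hausdorff distance $2H_{\ell,n}+1$ of $F_{j'}$ in $M_n$. Also, each $F_{i+1}$ is within $H_{\ell,n}$ of $F_i$, because its last point belongs to $F_i$ or is a child in $M_\ell$ of a point of $F_i$. Using Lemma \ref{lem:geo}(d) on the finite set $F_\ell$,
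\[
\sup_td_{\mathrm{GH}}\big(n^{-\gamma}T_{\lfloor nt\rfloor}(\mathbf H_n),\cT_t\big)\leq C\big(H_\ell+n^{-\gamma}H_{\ell,n}\big)+o(1)\qquad\text{a.s.}
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives convergence in probability, hence \eqref{eq:cv}. The same approximation by $\xi_\ell$ shows that $n^{-1}\sum_{k\leq nt}\delta_{X_k}$ converges to $\mu_t$. So $\xi$ is an erasure, as in Proposition \ref{prop:id}.

For $\alpha=2$ the tokens weigh nothing. Each new branch point is then placed just after its parent in the order of growth, or first if it has no parent. The proof of \cite[Lemma 1]{CCFT} shows that the reversed best-of-three order obeys this same recursion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
For an ancestral segment $I$ of a measured tree, let $V(I,r)$ be the mass of the points within distance $r$ of $I$ whose projection on $I$ is interior to $I$. We use two standard facts about It\^o's measure $\mathbb N$ on Brownian trees, see \cite{DLG}. First, given the height of a point sampled from the mass measure, the subtrees hanging from its ancestral line form a Poisson process with intensity proportional to $\mathrm{Leb}\otimes\mathbb N$. Second, the mass within distance $r$ of the root has first and second moments under $\mathbb N$ proportional to $r$ and $r^3$.

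Chebyshev's inequality and Borel--Cantelli then give a constant $c$ such that, $\mathbb N$-a.e., for every $\eps>0$,
\begin{equation}\label{eq:local}
V(I,r)=c|I|r+O(r^{3/2-\eps})\qquad\text{as }r=2^{-j}\to0,
\end{equation}
for every ancestral segment $I$ whose ends have rational heights and which has positive mass above it. Disintegrating $\mathbb N$ by the total mass, \eqref{eq:local} holds a.s.\ in $(\cT_s,\mu_s)$ for all $s$ in some deterministic countable dense set $S\subset(0,1)$.

Fix $t\in S$. For $s<t$, the set $\xi[s,t]\cap\cT_s$ is connected, as an intersection of two subtrees. If it is reduced to $\xi(s)$, then $\xi(s)$ lies on the geodesic from $\xi(0)$ to $\xi(t)$. This cannot happen for all $s\in S\cap(0,t)$, for by continuity $\cT_t$ would be a segment. So for some $s\in S$ this set contains a segment $I$ to which \eqref{eq:local} applies in both $\cT_s$ and $\cT_t$.

Subtracting the two estimates, the time that $\xi$ spends during $[s,t]$ in the set defining $V(I,r)$ is $O(r^{3/2-\eps})$. That set contains of order $1/r$ disjoint balls of radius $r$ centered on $I$, and $\xi$ visits all their centers during $[s,t]$. If $\xi$ is $h$-H\"older, it spends a time at least of order $r^{1/h}$ in each ball. Hence $1/h-1\geq3/2-\eps$ for all $\eps>0$, that is $h\leq2/5$.
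\end{proof}

\end{document}
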